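# Kac normalization and the entanglement area law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin systems with slowly decaying interactions are usually studied under Kac normalization, which keeps the energy per site bounded. Kim and Kuwahara asked whether this normalization restores the area law for gapped ground states in finite dimensions. We prove that it does for every chain with completely monotone couplings, with arbitrary short-range terms and no assumption on the rate of decay. In particular, for couplings proportional to $r^{-\alpha}$ with $0\le\alpha\le1$, the entropy of an interval is bounded independently of the length of the chain. Without complete monotonicity the statement fails. The proof uses the idea of Hackmann and Kuznetsov of turning a completely monotone kernel into a hyperexponential one by Gaussian quadrature. In dimensions $D\ge2$ we prove an area law for all Kac-normalized power-law interactions with $\alpha<D$.

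*Key words and phrases.* Area law, Kac normalization, complete monotonicity, Gaussian quadrature, spectral gap.

## 1. Introduction

Anyone who models a many-body system with long-range forces meets the following difficulty. If the coupling on a $D$-dimensional lattice decays like $r^{-\alpha}$ with $\alpha\le D$, then the energy per site diverges with the volume. The usual remedy, named after Kac [8], is to divide the couplings by their sum. This repairs the thermodynamics, but it does not make the system local: for $\alpha<D$, the interaction between two halves of the lattice still has norm proportional to the volume. It is therefore unclear whether a gapped ground state should obey the *area law*, which bounds the entanglement entropy of a region by the size of its boundary.

The area law for short-range chains is due to Hastings [6], and a different proof was given by Arad, Kitaev, Landau and Vazirani [2]. Kuwahara and Saito [14] extended it to $\alpha>2$, where the interaction across a cut is bounded. At the other extreme, Kim and Kuwahara [9] considered $n$ spins with all pair couplings of order $1/n$. They bounded the entropy by $O(\log n)$, and by $O(1)$ for permutation invariant Hamiltonians. They left open whether Kac normalization restores the area law in finite dimensions; see also their subsequent preprints [10, 11]. Our goal is to answer this question.

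The approach for chains starts from an idea in the theory of Lévy processes. Hackmann and Kuznetsov [5] write a completely monotone jump density as a mixture of exponentials and apply Gaussian quadrature to the mixing measure. The result is again a positive mixture, it has finitely many terms, and it converges exponentially fast. In a spin chain, one exponential corresponds to a product of two collective observables, one on each side of a cut. We split the mixing measure into dyadic length scales. Kac normalization says that the weights of these scales have a bounded sum, so only a bounded number of them can be heavy. On each heavy scale, quadrature leaves a bounded number of products, however long the scale is. The light scales may carry most of the total weight, as they do for $\alpha=1$, but we show that the spectral gap allows us to remove all of them at once. An induction over the heavy scales then bounds the entropy.

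Section 2 contains the main results, first for chains and then for higher dimensions. Section 3 gives examples, including a Kac-normalized chain that violates the area law. In Section 4 we compare our method with earlier ones. The Appendix recalls Gaussian quadrature and proves the versions of two known tools that we need.

## 2. Main results

Let $\Lambda=\{1,\dots,L\}^D$, with $L\ge2$, be ordered lexicographically. Put $n=L^D$ and attach the space $\mathbb C^d$ to each site. We consider

$$H=\sum_i h_i+\sum_{a=1}^m\sum_{i<j}K^a_{ij}X^a_iY^a_j, \tag{1}$$

where the $K^a_{ij}$ are real and $h_i,X_i^a,Y_i^a$ are Hermitian operators on site $i$ of norm at most one. These operators may vary arbitrarily from site to site.

**Assumption 1.** The lowest eigenvalue $E_0$ of $H$ is simple, and the other eigenvalues are at least $E_0+\Delta$, where $0<\Delta\le1$.

We denote the normalized ground state by $\Omega$, and write $\langle O\rangle=\langle\Omega,O\Omega\rangle$. The reduced state on $A\subset\Lambda$ is $\rho_A$, and $S(A)=-\operatorname{tr}\rho_A\log\rho_A$. Constants $C,c>0$ depend only on $d,m,\Delta$, and in Section 2.2 also on $D,\alpha$.

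In both of our theorems, the sum of $|K^a_{ij}|$ over the pairs containing a given site is bounded. Subtracting the means of $X_i^a$ and $Y_i^a$ therefore changes each $h_i$ by a bounded amount, up to an additive constant in $H$. In the proofs we will thus assume that

$$\langle X_i^a\rangle=\langle Y_i^a\rangle=0,\qquad \|X_i^a\|,\|Y_i^a\|\le2,\qquad \|h_i\|\le C.$$

We write $H_A$ for the sum of the terms of (1) supported in $A$.

**Definition 1.** A *mode* is an operator $M=\sum_if_iO_i$, where $f$ is a real vector with $\|f\|_2\le1$, and $O_i$ is a Hermitian operator on site $i$ with $\langle O_i\rangle=0$ and $\|O_i\|\le2$.

A mode can have norm of order $\sqrt n$, but its fluctuations in $\Omega$ are bounded. We need this fact for a larger class of operators. Call $M=\sum_Fm_F$ *$k$-local* if each $m_F$ acts on a set $F$ of at most $k$ sites. Given such a decomposition, put $\tau_i=\sum_{F\ni i}\|m_F\|$ and $|M|_p=\|\tau\|_p$. Note that $|H|_\infty\le C$.

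**Lemma 1.** *If $M_1,\dots,M_p$ are Hermitian and $k$-local, with $\langle M_j\rangle=0$ and $|M_j|_2\le1$, then $\|M_1\cdots M_p\Omega\|\le C_{p,k}$. The constant depends on $H$ only through $\Delta$ and $|H|_\infty$.*

*Proof.* If $M$ is $k$-local and $M'$ is $k'$-local, then

$$\|[M,M']\|\le2|M|_2|M'|_2,\qquad |[M,M']|_2\le2(k+k')|M|_2|M'|_\infty. \tag{2}$$

The first bound holds because only overlapping terms contribute. For the second, the terms of the commutator containing $i$ have total norm at most $2k\tau_i|M'|_\infty+2\sum_jT_{ij}\tau_j$, where $T_{ij}=\sum_{F\ni i,j}\|m'_F\|$. The matrix $T$ is symmetric and its row sums are at most $k'|M'|_\infty$.

We use induction on $p$, for all $k$ simultaneously. Put $\Pi=M_1\cdots M_p$. Assumption 1 gives

$$\Delta\big(\|\Pi\Omega\|^2-|\langle\Pi\rangle|^2\big)\le\langle\Pi^*(H-E_0)\Pi\rangle+\langle\Pi(H-E_0)\Pi^*\rangle=\langle[\Pi^*,[H,\Pi]]\rangle.$$

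The mean $\langle\Pi\rangle$ vanishes if $p=1$. If $p\ge2$, it is bounded by $\|M_1\Omega\|\,\|M_2\cdots M_p\Omega\|$.

By (2), a fixed multiple of $\mathrm i[H,M_j]$ satisfies the hypotheses with $k+1$ in place of $k$. The double commutator is therefore a bounded sum of products with $2p-2$ such factors and one further factor $\Gamma$, which is a commutator with $\|\Gamma\|+|\Gamma|_2\le C_{p,k}$. Move factors past $\Gamma$ until at most $p-1$ stand on each side of it. Each move creates an additional, shorter product, whose new commutator obeys the same bounds by (2). The Cauchy–Schwarz inequality and the induction hypothesis now bound every term. ∎

### 2.1. Chains with completely monotone couplings

In this section $D=1$, so that $n=L$.

**Definition 2.** A sequence $J$ is a *Kac-normalized completely monotone coupling* if there is a finite positive measure $\nu$ such that

$$J(r)=\int_{[0,1]}t^{r-1}\nu(\mathrm dt),\qquad\sum_{r=1}^nJ(r)\le1.$$

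The measure may depend on $n$. We set $0^0=1$, so $\nu=\delta_0$ gives a nearest-neighbor coupling.

**Theorem 1.** *Suppose that Assumption 1 holds and that $K^a_{ij}=J_a(j-i)$, where each $J_a$ is a Kac-normalized completely monotone coupling. Then every interval $I$ satisfies*

$$S(I)\le C(d,m,\Delta).$$

The proof requires a decomposition into scales and three lemmas. Let $k_*=\lfloor\log_2n\rfloor$ and partition $[0,1]$ into the intervals

$$T_k=[1-2^{-k},1-2^{-k-1})\quad(0\le k<k_*),\qquad T_{k_*}=[1-2^{-k_*},1].$$

For $0\le k\le k_*$ define the weights

$$\omega_k=2^{k+1}\sum_a\nu_a(T_k),\qquad\bar\omega_k=\sum_j2^{-|j-k|/2}\omega_j.$$

For $t\in T_k$ we have $2^k/e\le\sum_{r=1}^nt^{r-1}\le2^{k+1}$. The lower bound and Kac normalization give

$$\sum_k\omega_k\le C,\qquad\sum_k\bar\omega_k\le C. \tag{3}$$

We may assume that each $\nu_a$ has finite support. Indeed, Gaussian quadrature of order $n$ on each $T_k$ changes neither $H$ nor the weights.

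We say that a mode has *scale $k$* if $\|f\|_\infty\le2^{-(k+1)/2}$ and $\|f\|_1\le2^{(k+1)/2}$. Let the interval $I$ lie to the left of the interval $I'$, and put $x=\max I$. Since $t^{j-i-1}=t^{x-i}t^{j-x-1}$, an atom of $\nu_a$ at $t\in T_k$ contributes the term $\sigma MM'$ to the interaction between $I$ and $I'$, where

$$\sigma=2^{k+1}\nu_a(\{t\}),\quad M=2^{-\frac{k+1}2}\sum_{i\in I}t^{x-i}X_i^a,\quad M'=2^{-\frac{k+1}2}\sum_{j\in I'}t^{j-x-1}Y_j^a. \tag{4}$$

Both factors are modes of scale $k$, and the coefficients $\sigma$ of scale $k$ add up to $\omega_k$. Their vectors $f,f'$ satisfy

$$\|f\|_2\|f'\|_2\le2^{-|k-j|/2} \tag{5}$$

in each of the following two cases:

- $k\ge j$, and one of the intervals has at most $2^j$ sites;
- $k<j\le k_*$, and the distance between the intervals exceeds $2^j$.

In the second case we have used $t^{2^j}\le\exp(-2^{j-k-1})$.

**Lemma 2.** *Replace each $\nu_a|_{T_k}$ by its Gaussian quadrature of order $p$. The terms (4) of scale $k$ then become at most $mp$ terms of the same form and the same total coefficient. The difference between the old and the new interaction is a sum $\sum\sigma MM'$ of products of modes on $I$ and $I'$, with $\sigma\ge0$ and $\sum\sigma\le C4^{-p}\omega_k$.*

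*Proof.* The first statement holds because the quadrature has nodes in $T_k$, has positive weights and preserves the total mass.

Consider the rank-one matrix $F(t)=(t^{j-i-1})_{i\in I,j\in I'}$ on the complex disc that has the same center as $T_k$ and radius equal to the length of $T_k$. On this disc $|t|\le1-2^{-k-2}$ if $k<k_*$, and $|t|\le1+1/n$ if $k=k_*$. The trace norm of $F(t)$ is therefore at most $\sum_{0\le r<n}|t|^{2r}\le C2^k$.

By Cauchy's estimates, the Taylor polynomial of degree $2p-1$ approximates $F$ on $T_k$ to within $C2^k4^{-p}$ in trace norm. The quadrature is exact for this polynomial, so its error for $F$ has trace norm at most $C2^k4^{-p}\nu_a(T_k)$. The singular value decomposition of the error gives the required modes. ∎

The next lemma is our tool for removing light scales. It splits a mode into two adjoint parts, one of which almost annihilates $\Omega$, without enlarging the block on which the mode acts.

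**Lemma 3.** *There is a constant $C_0\ge2$ with the following property. Let $0<\varepsilon<1/2$, let $B$ be a union of at most two intervals, and let $M$ be a mode of scale $k$ supported in $B$. If $\bar\omega_k\le\varepsilon^{C_0}$, then there is an operator $\Theta$ on $B$ such that*

$$M=\Theta+\Theta^*,\qquad\|\Theta\Omega\|\le C\varepsilon,\qquad\|\Theta-M/2\|\le C\varepsilon^{-3}.$$

*Proof.* Put $\hat M=\varepsilon^{-2}\sin(\varepsilon^2M)$ and $O(s)=e^{\mathrm isH_B}\hat Me^{-\mathrm isH_B}$. By Lemma 1,

$$\|(M-\hat M)\Omega\|\le\varepsilon^2\|M^2\Omega\|\le C\varepsilon^2.$$

Let $c_i(s)$ be the supremum of $\|[O(s),Z]\|$ over operators $Z$ on site $i$ of norm one. Then $c_i(0)\le4|f_i|$, because $\|[\hat M,Z]\|\le\|[M,Z]\|$. When we differentiate $[O(s),Z]$, the terms of $H_B$ not containing $i$ generate a norm-preserving flow. Bounding the other terms gives the Lieb–Robinson inequality

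$$c_i(s)\le c_i(0)+\Big|\int_0^s\sum_jT_{ij}c_j(s')\,\mathrm ds'\Big|,$$

where $T$ is nonnegative and symmetric with bounded row sums. Hence $\|c(s)\|_p\le4e^{C|s|}\|f\|_p$ for $p=1$ and $p=\infty$. By Hölder's inequality, every mode $M_1$ of scale $j$ satisfies

$$\|[M_1,O(s)]\|\le Ce^{C|s|}2^{-|j-k|/2}.$$

By (4), the operator $U=H-H_B-H_{B^c}$ is a sum of terms $\sigma M_1M_2$, with $M_1$ on $B$ and $M_2$ on $B^c$. The terms of scale $j$ have total coefficient at most $6\omega_j$. Since $[M_1M_2,O(s)]=[M_1,O(s)]M_2$, Lemma 1 gives $\|[U,O(s)]\Omega\|\le C\bar\omega_ke^{C|s|}$. Duhamel's formula now shows that

$$\|O(s)\Omega-e^{\mathrm is(H-E_0)}M\Omega\|\le C\varepsilon^2+C\bar\omega_ke^{C|s|}. \tag{6}$$

Set $v=\Delta^{-1}\sqrt{\log(1/\varepsilon)}$ and define

$$g(s)=\frac{e^{-s^2/4v^2}-e^{-s^2/4\varepsilon^2}}{2\pi s},\qquad\Theta=\frac M2+\mathrm i\int_{\mathbb R}g(s)O(s)\,\mathrm ds.$$

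The integral is Hermitian and $\|g\|_1=\pi^{-1}\log(v/\varepsilon)\le C/\varepsilon$. This proves the first and third assertions.

We also have $\int|g(s)|e^{C|s|}\mathrm ds\le\varepsilon^{-C'}$ for some constant $C'$. If $C_0$ is large enough, (6) shows that $\Theta\Omega$ is within $C\varepsilon$ of

$$\tfrac12\big[1-\operatorname{erf}(v(H-E_0))+\operatorname{erf}(\varepsilon(H-E_0))\big]M\Omega.$$

As $M\Omega\perp\Omega$, this vector has norm at most $e^{-v^2\Delta^2}\|M\Omega\|+\varepsilon\|[H,M]\Omega\|$. By Lemma 1, this is at most $C\varepsilon$. ∎

**Lemma 4.** *Let $I$ be an interval. If $\Omega$ is within distance $1/2$ of a vector of Schmidt rank at most $\chi$ between $I$ and $I^c$, then $S(I)\le\log\chi+C$.*

*Proof.* Write the Schmidt decomposition as $\Omega=\sum\sqrt{\lambda_i}\,|ii\rangle$ with $\lambda_i>0$. Regard $u_i=-\log\lambda_i$ as a random variable with law $\lambda$, so that its mean is $S(I)$.

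Put $H_{ij}=\langle ii|H|jj\rangle$. The vector $\Phi=\sum(u_i-S(I))\sqrt{\lambda_i}\,|ii\rangle$ is orthogonal to $\Omega$, and $\sum_jH_{ij}\sqrt{\lambda_j}=E_0\sqrt{\lambda_i}$. Thus

$$\Delta\operatorname{Var}u\le\langle\Phi,(H-E_0)\Phi\rangle=-\frac12\sum_{i\ne j}(u_i-u_j)^2\sqrt{\lambda_i\lambda_j}\operatorname{Re}H_{ij}.$$

For $i\ne j$, only the terms (4) joining $I$ to $I^c$ contribute to $H_{ij}$. Hence $|H_{ij}|\le\frac12\sum\sigma(|M_{ij}|^2+|M'_{ij}|^2)$. Moreover, $(u_i-u_j)^2\sqrt{\lambda_i\lambda_j}\le4(\lambda_i+\lambda_j)$. By (3) and Lemma 1,

$$\Delta\operatorname{Var}u\le2\sum\sigma\big(\langle M^2\rangle+\langle M'^2\rangle\big)\le C.$$

The hypothesis implies that the $\chi$ largest $\lambda_i$ add up to at least $3/4$. Those among them that are below $1/(4\chi)$ contribute at most $1/4$. So $u\le\log(4\chi)$ with probability at least $1/2$, and Chebyshev's inequality completes the proof. ∎

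Let $S_k$ be the largest entropy of an interval with at most $2^k$ sites. We will show that a run of light scales, of any length, increases $S_k$ by only a bounded factor.

**Proposition 1.** *There are constants $\eta>0$ and $C_1$, depending only on $d,m,\Delta$, such that $S_{k_2}\le C_1(1+S_{k_1})$ whenever $0\le k_1\le k_2\le k_*$ and $\bar\omega_k\le\eta$ for all $k_1\le k\le k_2$.*

*Proof.* Let $q$ be a large integer, to be fixed in the last step. Until then all constants are independent of $q$. Put $\varepsilon=q^{-6}$ and $\eta=\varepsilon^{C_0}$. Call a scale *light* if $\bar\omega_k\le\eta$ and *heavy* otherwise. By (3), there are at most $C/\eta$ heavy scales.

Let $I$ be an interval with at most $2^{k_2}$ sites, and put $l=2^{k_1}$. Define the blocks

$$B_0=I,\qquad B_b=\{i:(b-1)l<\operatorname{dist}(i,I)\le bl\}\quad(0<b<q),$$

and let $B_q$ consist of the remaining sites. Each block is a union of at most two intervals, and it may be empty. We write $H_b=H_{B_b}$.

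*Step 1: sorting the interactions.* Nonconsecutive blocks are more than $l$ apart. Unless the pair is $(B_0,B_q)$, one of the two blocks also consists of intervals with at most $l$ sites. Then (5) holds with $j=k_1$ for every $k$. After normalizing $f$ and $f'$ in $\ell^2$, the terms between these blocks have total coefficient at most $C\bar\omega_{k_1}\le C\eta$.

The same bound holds for the heavy terms between $B_0$ and $B_q$. Indeed, a heavy scale satisfies $k<k_1$ or $k>k_2$, and we apply (5) with $j=k_1$ or $j=k_2$, respectively.

To the heavy terms between consecutive blocks we apply Lemma 2, with the smallest $p$ such that $4^{-p}\le\eta$. We obtain the exact identity

$$H=\sum_{b=0}^qH_b+\sum_{b=1}^qW_b+E. \tag{7}$$

Here $W_b$ is a hyperexponential interaction between $B_{b-1}$ and $B_b$. It is a sum of at most $N$ products of modes, where $N\le C\eta^{-1}\log(1/\eta)\le q^C$.

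The remainder $E$ contains two kinds of terms $\sigma MM'$. The *small* terms are those estimated above, together with the quadrature errors. Their total coefficient is at most $Cq^2\eta$. The *light* terms are products of modes of a light scale, joining consecutive blocks or joining $B_0$ to $B_q$. Their total coefficient is at most $Cq$. In $\sum W_b+E$, the terms touching any one block have total coefficient at most $C$.

*Step 2: truncating the energy.* Let $U_b=\sum\sigma MM'$ be the sum of the terms of $\sum W_c+E$ that touch $B_b$, written so that $M$ acts on $B_b$. Put $Q_b=\frac12\sum\sigma M^2$ and $Q_b'=\frac12\sum\sigma M'^2$, so that $\pm U_b\le Q_b+Q_b'$. Let $e_b$ be the lowest eigenvalue of $H_b+Q_b$, and define

$$G_b=H_b+2Q_b-e_b\ge Q_b\ge0,\qquad G=\sum_bG_b.$$

The operator $H-U_b+Q_b+Q_b'$ is at least $E_0$. It has the form $H_b+Q_b+F$, where $F$ acts outside $B_b$. Hence $F+e_b-E_0\ge0$. With $Z=2Q_b+Q_b'-U_b$ we can write

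$$H-E_0+Z=G_b+(F+e_b-E_0),$$

which is a sum of two commuting nonnegative operators. Consequently, for every $p$,

$$\|G_b^p\Omega\|\le\|(H-E_0+Z)^p\Omega\|\le C_p. \tag{8}$$

For the last bound, expand the power and use $(H-E_0)\Pi\Omega=[H,\Pi]\Omega$. By (2), we obtain a combination of the vectors of Lemma 1 with bounded total coefficient.

Let $P_b$ be the spectral projection of $G_b$ for $[0,\sqrt q]$. Put $P=\prod P_b$, $\psi=P\Omega$ and $\xi=\Omega-\psi$. By (8), $\|\xi\|^2\le C_pq^{1-p}$. Taking $p$ large, we get

$$\langle\xi,(1+G)\xi\rangle\le\|(1+G)\Omega\|\,\|\xi\|\le Cq^{-50}. \tag{9}$$

We also have $H\le\sum(H_b+Q_b)\le G+\sum e_b$ and $\sum e_b\le\sum\langle H_b+Q_b\rangle\le E_0+Cq$. Therefore

$$0\le H-E_0\le G+Cq,\qquad\|P(H-E_0)P\|\le Cq^{3/2}. \tag{10}$$

*Step 3: removing $E$.* In each term of $E$ write $M=\Theta+\Theta^*$. For a light term take $\Theta$ from Lemma 3 and set $\lambda=1/\varepsilon$. For a small term take $\Theta=M/2$ and $\lambda=1$. Since $\Theta$ and $M'$ act on different blocks,

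$$\pm MM'\le\lambda\Theta^*\Theta+\lambda^{-1}M'^2.$$

Summing these inequalities gives $\pm E\le R=\sum_bR_b$, where $R_b\ge0$ acts on $B_b$. Lemmas 1 and 3 show that

$$\langle R\rangle\le C(q\varepsilon+q^2\eta)\le Cq^{-5}.$$

From $\Theta^*\Theta\le M^2/2+C\varepsilon^{-6}$ we also get $R\le Cq\varepsilon^{-7}(1+G)=Cq^{43}(1+G)$. Together with (9), this yields $\langle\psi,R\psi\rangle\le Cq^{-5}$.

Let $P_b'\le P_b$ be the spectral projection for $[0,q^{-2}]$ of the compression of $R_b$ to the range of $P_b$. With $P'=\prod P'_b$, Markov's inequality and the bound on $E$ give

$$\|\psi-P'\psi\|^2\le Cq^{-3},\qquad\|P'EP'\|\le(q+1)q^{-2}. \tag{11}$$

*Step 4: reducing the dimensions.* For $0<b<q$, let $\Pi_b$ project onto the eigenvectors of $\rho_{B_b}$ with eigenvalue at least $\exp(-q^4(1+2S_{k_1}))$. Put $\Pi_0=\Pi_q=1$. Subadditivity gives $S(B_b)\le2S_{k_1}$ for $0<b<q$, so $\|(1-\Pi_b)\Omega\|^2\le q^{-4}$ by Markov's inequality. The spaces $V_b=\operatorname{ran}(P_b'\Pi_b)$ satisfy

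$$\log\dim V_b\le q^4(1+2S_{k_1}),\qquad0<b<q. \tag{12}$$

The vector $\varphi=P'\prod_b\Pi_b\,\Omega$ belongs to $V=\bigotimes V_b\subset\operatorname{ran}P$. Since $P'\Omega=P'\psi$, we have $\|\varphi-\psi\|\le Cq^{-3/2}$. By (9) and (10),

$$\|(H-E_0)^{1/2}\varphi\|\le\|(H-E_0)^{1/2}\xi\|+Cq^{3/4}\|\varphi-\psi\|\le Cq^{-3/4}.$$

*Step 5: conclusion.* Let $\tilde H$ be the compression of $H-E$ to $V$. By (11), it differs from the compression of $H$ by $O(1/q)$. The trial vector $\varphi$ shows that its lowest eigenvalue is $E_0+O(1/q)$. By the min–max principle, its other eigenvalues are at least $E_0+\Delta-O(1/q)$.

For large $q$, the operator $\tilde H$ thus has a gap of at least $\Delta/2$, and its spectrum has width at most $Cq^{3/2}$. Its ground state has energy $E_0+O(1/q)$ with respect to $H$, so it lies within $1/10$ of $\Omega$ after a change of phase.

By (7), $\tilde H$ couples only consecutive blocks. We apply Lemma 5 of the Appendix with $\theta=cq^{-3/4}$. Its hypothesis $\log(eqN)\le q\theta$ holds for large $q$, because $N\le q^C$. Fix such a $q$. By (12), $\Omega$ is within $1/5$ of a vector whose Schmidt rank $\chi$ between $I$ and $I^c$ satisfies $\log\chi\le C(q)(1+S_{k_1})$. Lemma 4 finishes the proof. ∎

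*Proof of Theorem 1.* We have $S_0\le\log d$, and subadditivity gives $S_{k+1}\le2S_k$. There are at most $C/\eta$ heavy scales, and hence at most $C/\eta+1$ maximal runs of light scales. We pass from $S_0$ to $S_{k_*+1}$ by using Proposition 1 across each run and subadditivity at every remaining step. The number of operations is bounded independently of $n$, and $n<2^{k_*+1}$. ∎

### 2.2. Higher dimensions

For $A\subset\Lambda$, let $|\partial A|$ be the number of nearest-neighbor edges between $A$ and $\Lambda\setminus A$. Define

$$\zeta_L=L^{2\alpha-2D}\sum_{r=1}^Lr^{D-2\alpha}\asymp\begin{cases}L^{1-D},&\alpha<(D+1)/2,\\L^{1-D}\log L,&\alpha=(D+1)/2,\\L^{2\alpha-2D},&\alpha>(D+1)/2.\end{cases}$$

When $D\ge2$ and $\alpha<D$, this quantity decays like a power of $L$. We can then afford to lose a logarithm, and no structure of the couplings is needed.

**Theorem 2.** *Suppose that Assumption 1 holds and that $|K^a_{ij}|\le L^{\alpha-D}|i-j|^{-\alpha}$, where $0\le\alpha<D$. Then every set $A\subset\Lambda$ satisfies*

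$$S(A)\le C\zeta_L(\log L)\,|\partial A|.$$

*In particular, for $D\ge2$ the area law holds, with a coefficient that tends to zero as $L\to\infty$.*

*Proof.* We may assume that $L$ is large. Let $\kappa(A)$ be the sum of $|K^a_{ij}|^2$ over all $a$ and all pairs with exactly one site in $A$. For each displacement $z$, join $i$ to $i+z$ by a translate of a fixed monotone lattice path. This shows that $A$ separates at most $\|z\|_1|\partial A|$ pairs with displacement $z$. Summing over $z$, with and without the weight $|z|^{-2\alpha}$, we find

$$\kappa(A)\le C\zeta_L|\partial A|,\qquad|A|\,|A^c|\le CL^{D+1}|\partial A|. \tag{13}$$

Write $H=H_A+H_{A^c}+\sum_{a=1}^{2m}W^a$, where $W^a=\sum_{i\in A}Z_i^aF_i^a$. Here $Z_i^a$ is one of the operators $X_i,Y_i$, and $F_i^a$ is the corresponding linear combination of operators on $A^c$. For fixed $a$, the $F_i^a$ commute with each other. They have mean zero, and Lemma 1 gives $\sum_{i,a}\langle(F_i^a)^2\rangle\le C\kappa(A)$.

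First we show that every $h_i$ has a gap. Take $A=\{i\}$, for which $\kappa(A)\le CL^{\alpha-D}$. Put $\lambda=L^{(\alpha-D)/2}$, and replace each $W^a$ by its upper bound $2\lambda+(F^a_i)^2/(2\lambda)$. This gives $H'\ge H$ with $\langle H'\rangle\le E_0+C\lambda$, so $H'$ has a gap of at least $\Delta/2$. Since $H'$ is the sum of $h_i$ and an operator on the other sites, $h_i$ has a simple lowest eigenvalue and a gap of at least $\Delta/2$.

Next suppose that $A$ lies in a cube of side $\delta L$. The couplings inside $A$ have row sums at most $C\delta^{D-\alpha}$. We fix $\delta$ so small that Lemma 6 of the Appendix applies to these couplings with $\gamma=\Delta/4$. Let $e_A$ and $\Omega_A$ be the ground energy and the ground state of $H_A$, and put $\mathcal E=\langle H_A\rangle-e_A$. Each $W^a$ has mean zero in the trial state $|\Omega_A\rangle\langle\Omega_A|\otimes\rho_{A^c}$. The variational principle therefore gives

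$$\mathcal E\le-\sum_a\langle W^a\rangle. \tag{14}$$

Fix $a$ and put $\mu_i=\langle\Omega_A,Z_i^a\Omega_A\rangle$. We claim that every real vector $f$ satisfies

$$H_A+\sum_if_iZ_i^a\ge e_A+\sum_if_i\mu_i-C\|f\|_2^2. \tag{15}$$

If $\|f\|_\infty\le\Delta/16$, Lemma 6 shows that $H_A+s\sum f_iZ_i^a$ has a gap of at least $\Delta/8$ for $0\le s\le1$. By Lemma 1, the variance of $\sum f_iZ_i^a$ in its ground state is at most $C\|f\|_2^2$. The second derivative of the ground energy in $s$ is thus at least $-C\|f\|_2^2$, which gives (15). For general $f$, the entries exceeding $\Delta/16$ in absolute value have $\ell^1$ norm at most $C\|f\|_2^2$, and we absorb them into the last term.

Since the $F_i^a$ commute, we may substitute $f_i=4mF_i^a$ in (15). Taking expectations gives $\mathcal E+4m\langle W^a\rangle\ge-C\kappa(A)$. Combining this with (14), we get $\mathcal E\le\mathcal E/2+C\kappa(A)$, that is, $\mathcal E\le C\kappa(A)$. The Gibbs variational principle and Lemma 6, with $\beta$ a large multiple of $\log L$, now yield

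$$S(A)\le\beta\mathcal E+\log\operatorname{tr}e^{-\beta(H_A-e_A)}\le C\kappa(A)\log L+L^{-D}. \tag{16}$$

Finally, let $A$ be arbitrary. As $S(A)=S(A^c)$, we may assume that $0<|A|\le n/2$. Cut $\Lambda$ into a bounded number of boxes $Q$ with sides at most $\delta L$. A coordinate line that meets $A$ either lies in $A$ or contains a boundary edge. So each coordinate hyperplane contains at most $|A|/L+|\partial A|$ sites of $A$, and this is at most $C|\partial A|$ by (13). It follows that $|\partial(A\cap Q)|\le C|\partial A|$. We apply (16) and (13) to each $A\cap Q$, and conclude by subadditivity and the bound $L^{-D}\le C\zeta_L$. ∎

## 3. Explicit examples and extensions

### 3.1. Example 1: power laws and Kac potentials

For $\alpha>0$ we have

$$r^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^1t^{r-1}(-\log t)^{\alpha-1}\mathrm dt,$$

while $\alpha=0$ corresponds to an atom at $t=1$. Theorem 1 therefore applies to

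$$J(r)=r^{-\alpha}\Big/\sum_{s=1}^ns^{-\alpha},$$

with a constant that does not depend on $\alpha$. This covers inhomogeneous mean-field models, the whole range $0<\alpha<1$, and the marginal case $\alpha=1$. The theorem also applies to the Kac potential $J(r)=\gamma e^{-\gamma r}$, uniformly in $\gamma>0$. Ferromagnetic, antiferromagnetic and staggered signs are all allowed, since they can be absorbed into $X_i^a$ and $Y_j^a$.

### 3.2. Example 2: a Kac-normalized chain without an area law

**Proposition 2.** *There are chains of qubits of the form (1), with $n\to\infty$, $m=1$, $|K_{ij}|\le1/n$ and a gap of at least $1/2$, whose left half $A$ satisfies $S(A)\ge c\log n$.*

*Proof.* Let $n=2N$ with $N=2^k$, and label each half by $\mathbb F_2^k$. Let $X,Z$ be the Pauli matrices, and let $\mathcal N$ count the sites in state $|1\rangle$. For a small fixed $\varepsilon>0$ put

$$H=\mathcal N+W,\qquad W=\frac\varepsilon N\sum_{x,y}(-1)^{x\cdot y}X_xX'_y,$$

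where primes refer to the right half. The gap follows from Lemma 6. The trial vector $(1-W/2)|0\cdots0\rangle$ gives $E_0\le-\varepsilon^2/4$.

In a joint eigenbasis of the $X'_y$ we have $W=b+b^*$, where $b=\sum f_x|0\rangle\langle1|_x$ and $\|f\|_2=\varepsilon$. Since $b^*b\le\varepsilon^2\mathcal N_A$ and $bb^*\le b^*b+\varepsilon^2$, we get $\|W\Omega\|\le2\varepsilon(1+\langle\mathcal N\rangle)^{1/2}$. Also $\langle\mathcal N\rangle\le\|W\Omega\|$, so $\|W\Omega\|\le3\varepsilon$.

Let $p$ be the probability that $\mathcal N_A$ is odd. As $W$ changes this parity, $\varepsilon^2/4\le|\langle W\rangle|\le2\sqrt p\,\|W\Omega\|$. Hence $p\ge\varepsilon^2/576$.

Let $T_u$ translate the labels of the left half by $u$, and put $Z(v)=\prod_{v\cdot x=1}Z_x$. The Hamiltonian commutes with $T_u\otimes Z'(u)$, with $Z(v)\otimes T'_v$ and with $(-1)^{\mathcal N}$. So $\rho_A$ commutes with $T_u$, $Z(v)$ and $(-1)^{\mathcal N_A}$. On the odd subspace, $T_uZ(v)=(-1)^{u\cdot v}Z(v)T_u$. These are the Pauli relations for $k$ qubits, so every eigenvalue of $\rho_A$ on this subspace has multiplicity at least $N$. Therefore $S(A)\ge p\log N$. ∎

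Thus complete monotonicity in Theorem 1 cannot be replaced by a bound on the size of the couplings. The example also shows that the logarithm in Theorem 2 is necessary when $D=1$.

### 3.3. Adding short-range terms

Theorem 1 remains true if we add an arbitrary bounded interaction of finite range $\ell$, provided that Assumption 1 holds for the total Hamiltonian. Group the sites into cells of $\ell$ sites, padding the last cell with uncoupled gapped spins. The added terms now join neighboring cells. Expanded in an operator basis, they give a bounded number of couplings with $\nu=\delta_0$. An original coupling gives rise to the couplings

$$J(\ell r+s)=\int(t^\ell)^{r-1}t^{\ell+s-1}\nu(\mathrm dt),\qquad|s|<\ell,$$

which again satisfy Definition 2. After dividing $H$ by a constant we are in the setting of Theorem 1. Rounding an interval to whole cells changes its entropy by at most $2\ell\log d$.

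## 4. Concluding remarks

Several of our ingredients come from earlier work. The polynomial method of Lemma 5 is due to Arad, Kitaev, Landau and Vazirani [2]. Kuwahara and Saito [14] combined it with long blocks and an energy cutoff in every block. Their argument discards the interaction between distant blocks because its norm is small. Under Kac normalization that norm can diverge. For $\alpha=1$, even the total coefficient of the terms that we discard need not be small. Lemma 3 is what allows us to remove them.

Bounds on fluctuations in terms of the gap appear in [13], and they are the starting point of Kim and Kuwahara [9]. These authors show that each site is nearly pure and then add up the entropies of the sites. Proposition 2 explains why an argument that uses only the size of the couplings must lose a logarithm. Their preprints [10, 11] continue that work. We have not compared those preprints with our results in detail, and they may overlap with parts of Theorem 2 and with Proposition 2.

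The Gaussian filter in Lemma 3 is the one used by Hastings and Koma [7]. Lemma 4 is a bound on the entanglement spread, a quantity studied for gapped systems in [1]. As we recall, concentration of the entanglement spectrum also enters the recent proof of the two-dimensional area law [15]. Fitting couplings by exponentials is a standard numerical device [4]. The construction of [5], applied scale by scale, gives us an error proportional to the mass of the mixing measure. This is why Theorem 1 is uniform over all completely monotone couplings.

Some cases remain open. The constant in Theorem 1 grows very rapidly as $\Delta\to0$, and we do not know whether it can be made polynomial in $1/\Delta$. For $D\ge2$, Theorem 2 covers neither the marginal exponent $\alpha=D$ nor additional short-range terms of order one. The latter case contains the usual area law problem for local Hamiltonians.

## Appendix: Gaussian quadrature, Chebyshev polynomials and weakly coupled spins

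Let $\nu$ be a finite positive measure on a bounded interval. Its Gaussian quadrature of order $p$ is a positive measure on the same interval with at most $p$ atoms, which has the same moments of orders $0,\dots,2p-1$; see [16, Section 3.4]. If $\nu$ is supported on at most $p$ points, we take $\nu$ itself.

The following lemma is a version of the argument in [2].

**Lemma 5.** *Let $\tilde H=\sum_{b=0}^qH_b+\sum_{b=1}^qW_b$ be Hermitian on $V_0\otimes\dots\otimes V_q$, where $H_b$ acts on $V_b$ and $W_b$ is a sum of at most $N$ product operators on $V_{b-1}\otimes V_b$, with $N\ge1$. Suppose that the ground state $\tilde\Omega$ is unique, the gap is at least $\gamma$, and the spectrum has width at most $w$, where $w>\gamma$. Put $\theta=\sqrt{\gamma/w}$ and $\mathcal D=\prod_{0<b<q}\dim V_b$. If $\log(eqN)\le q\theta$, then $\tilde\Omega$ is within $1/10$ of a vector whose Schmidt rank between $V_0$ and the rest is at most $\chi$, where $\log\chi\le C(q,\theta)(1+\log\mathcal D)$.*

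*Proof.* A rescaled Chebyshev polynomial $T$ of degree $p$ equals one at the ground energy, and is at most $\delta=2e^{-2p\theta}$ in absolute value on the rest of the spectrum.

Replace $W_b$ by $z_bW_b$, and expand $T(\tilde H)$ into at most $(p+1)^q$ monomials in $z$. In each monomial, some $z_b$ has degree $r\le p/q$. Write the Hamiltonian as $A+B+z_b\sum_{s\le N}L_s\otimes R_s$, where $A$ and $B$ act on the two sides of the $b$th cut. Collect the terms of degree $r$ in $z_b$ according to their left factor

$$A^{i_0}L_{s_1}A^{i_1}\cdots L_{s_r}A^{i_r}.$$

The number of such factors is at most

$$N^r\binom{p+1}{r+1}\le(p+1)(eqN)^{p/q}\le(p+1)e^{p\theta}.$$

The operators $A$ and $B$ depend on disjoint sets of variables, so extracting the coefficient of our monomial preserves the product form of each term. Moving from the $b$th cut to the first multiplies the operator Schmidt rank by at most $\mathcal D^2$. Thus $T(\tilde H)$ has Schmidt rank at most $\chi=(p+1)^{q+1}e^{p\theta}\mathcal D^2$ at the first cut. We can choose $p\le C(q,\theta)(1+\log\mathcal D)$ so that $\chi\delta^2\le1/200$.

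Let $\phi$ be a unit product vector for this cut with the largest possible overlap $\mu>0$ with $\tilde\Omega$. Then $T(\tilde H)\phi=\mu\tilde\Omega+\xi$, where $\xi\perp\tilde\Omega$ and $\|\xi\|\le\delta$. This vector has Schmidt rank at most $\chi$. Taking its inner product with $\tilde\Omega$ gives $\mu\le\mu\sqrt{\chi(\mu^2+\delta^2)}$. Hence $\mu^2\ge1/(2\chi)$ and $\|\xi/\mu\|\le1/10$. ∎

The last lemma uses the method of Kirkwood and Thomas [12], in the form found in [3]. We include a proof because we need arbitrary weighted graphs and a bound on the partition function.

**Lemma 6.** *Let $H=\sum h_i+\sum_{i<j}V_{ij}$ be a sum of Hermitian one-site and two-site terms on $n$ sites of dimension $d$. Suppose that each $h_i$ has a simple lowest eigenvalue and a gap of at least $\gamma$, and that $\max_i\sum_j\|V_{ij}\|\le\gamma/(4e^4d)$. Then $H$ has a simple lowest eigenvalue $e_H$ and a gap of at least $\gamma/2$. Moreover, for $\beta\ge2/\gamma$,*

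$$\log\operatorname{tr}e^{-\beta(H-e_H)}\le nd\,e^{-\beta\gamma/2}.$$

*Proof.* Normalize each $h_i$ to have ground energy zero. Let $|\sigma\rangle$ be the product eigenbasis of $H_0=\sum h_i$. The energies satisfy $E_\sigma\ge\gamma|\sigma|$, where $|\sigma|$ is the number of excited sites, and we write $i\in\sigma$ if site $i$ is excited. The operators $a_\sigma=\bigotimes_{i\in\sigma}|\sigma_i\rangle\langle0|$ commute. We use the $\ell^1$ norm in this basis and the associated operator norm, both denoted by $\|\cdot\|_1$.

Consider the compact convex set of operators $\Gamma=\sum_{\sigma\ne0}c_\sigma a_\sigma$ with $\max_k\sum_{\sigma\ni k}|\sigma||c_\sigma|\le1$. Only the terms of $\Gamma$ that meet $\{i,j\}$ contribute to $\tilde V_{ij}=e^{-\Gamma}V_{ij}e^\Gamma$. Hence $\|\tilde V_{ij}\|_1\le e^4d\|V_{ij}\|$. Define a continuous map by

$$c_\sigma'=-E_\sigma^{-1}\sum_{i<j}\langle\sigma|\tilde V_{ij}|0\rangle.$$

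Fix a site $k$. The pairs containing $k$ contribute at most $1/4$ to $\sum_{\sigma\ni k}|\sigma||c'_\sigma|$. For any other pair, deleting from $\Gamma$ the terms containing $k$ leaves site $k$ unexcited in $\tilde V_{ij}|0\rangle$. This deletion changes $\tilde V_{ij}$ by at most $2e^4d\|V_{ij}\|\sum|c_\sigma|$, where the sum is over the $\sigma$ that contain $k$ and meet $\{i,j\}$. These pairs therefore contribute at most $1/2$ in total.

Brouwer's theorem gives a fixed point. Since $e^{-\Gamma}H_0e^\Gamma=H_0+\sum E_\sigma c_\sigma a_\sigma$, at the fixed point there is a number $e_H$ such that $H'=e^{-\Gamma}He^\Gamma-e_H$ annihilates $|0\rangle$. Then

$$H'|\sigma\rangle=E_\sigma|\sigma\rangle+\sum_{i<j}[\tilde V_{ij},a_\sigma]|0\rangle.$$

Only pairs meeting $\sigma$ contribute, so the sum has $\ell^1$ norm at most $\gamma|\sigma|/2\le E_\sigma/2$. On the quotient by $|0\rangle$ we thus have $H'=(1+B)H_0$ with $\|B\|_1\le1/2$. Its eigenvalues $\mu_1\le\mu_2\le\cdots$ are real because $H$ is Hermitian, and they are at least $\gamma/2$ by Gershgorin's theorem. This proves the statement about the gap.

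Let $E_1\le E_2\le\cdots$ be the nonzero eigenvalues of $H_0$. The $\ell^1$ norm of a wedge product is at most the product of the $\ell^1$ norms. Bounding the spectral radius of the $k$th exterior power of $H_0^{-1}(1+B)^{-1}$ by its norm, we obtain

$$\prod_{j\le k}\mu_j^{-1}\le\prod_{j\le k}(E_j/2)^{-1}\qquad\text{for all }k.$$

The function $x\mapsto\exp(-\beta e^{-x})$ is increasing and convex where $e^{-x}\ge\gamma/2$. Weak majorization therefore gives $\sum e^{-\beta\mu_j}\le\sum e^{-\beta E_j/2}$. Hence $\operatorname{tr}e^{-\beta(H-e_H)}\le(1+de^{-\beta\gamma/2})^n$. ∎
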